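# On Computational Completeness for Catalytic P Systems with the Fewest Catalysts

Claude

*Autonomous unpublished manuscript*

**Abstract.** "Catalytic P systems" (Păun, JCSS 2000) rewrite a multiset by context-free rules, applied in a maximally parallel way, where some rules compete for a fixed stock of catalysts. It has been known since 2005 that two catalysts suffice to generate all recursively enumerable sets of vectors, and that three suffice when every rule needs a catalyst. We lower these numbers to one and two. This is optimal and settles both cases that had been left open. The proofs treat such a system as a one-way communicating device in which an idle catalyst is an emptiness test.

## 1. Introduction

*P systems*, or membrane systems, are models of computation in which multisets of objects are rewritten in parallel [13, 14]. Each step applies a collection of rules to which no further rule can be added.

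*Catalytic P systems* go back to the founding paper of the field [13]. A rule rewrites a single object, either on its own or with the help of a *catalyst*. Catalysts are never created or destroyed, and each serves at most one rule per step. A system is *purely catalytic* when all its rules need a catalyst. Two objects never react with each other, so they interact only by competing for catalysts.

#### Counting catalysts

Freund, Kari, Oswald and Sosík proved that two catalysts give *computational completeness*, i.e., the power to generate all recursively enumerable sets of vectors. They also proved that three catalysts suffice for purely catalytic systems [5]. Systems without catalysts, and purely catalytic systems with one, generate only semilinear sets. This leaves two questions, which are among the oldest in membrane computing (see [1, 2, 6, 7]):

- Are catalytic systems with one catalyst computationally complete?
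- Are purely catalytic systems with two catalysts computationally complete?

The difficulty is that the simulation in [5] spends one catalyst on each register that can be decremented, and two such registers are needed. In the purely catalytic case, a third catalyst runs the program.

#### Our contribution

We answer both questions positively (Theorem 3.1). We use one membrane, the standard maximally parallel semantics, and the standard halting condition.

The method has parallels in the work of Jančar, Karandikar and Schnoebelen on unidirectional channel systems with tests [10]. There, a Sender that can only write has its reads performed by a proxy, and uses tests to confirm that they took place [10, §3]. Runs are analysed by cutting them at emptiness tests and treating the pieces separately [10, §6]. Within a piece, one can largely forget how the agents are interleaved and compare what each has done in total (cf. [10, §7]).

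A catalytic system fits this picture. The object that holds the control state can create other objects but cannot consume them, and a catalyst can be idle only when nothing is waiting for it. Section 4 compiles a Sender into catalytic rules. With one catalyst, we replace all zero tests of a register machine by a single final test (Section 5). With two, we cut runs at the steps where a catalyst is idle, and one counting identity for the pieces shows that no test can be bypassed (Section 6). Section 7 treats acceptance and reachability. We borrow the idea of cutting at tests from [10] but none of its theorems.

#### Related work

For the standard semantics, the strongest earlier result that we know of is by Freund and Sosík: one catalyst can simulate partially blind register machines, which have no zero tests [7]. Releasing the catalyst for a decrement, and then checking how it was used, comes from their work. Apart from its emitting rule, our Lemma 5.1 is a variant of their simulation.

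Completeness with one catalyst, or with two in the purely catalytic case, was previously obtained by adding control mechanisms [6], or by priorities or other derivation modes [1, 2]. Deterministic catalytic systems are not universal [9], and our systems are nondeterministic.

Section 5.2 pays for zero tests from a budget that equals an exact product. This technique is due to Czerwiński, Lasota, Lazić, Leroux and Mazowiecki [3], and its quadratic form to Czerwiński and Orlikowski [4]. What is new there is that one rule without a catalyst produces such a budget exactly, at every size.

## 2. Catalytic P Systems

### 2.1. Systems

A *catalytic P system* $\Pi$ consists of a finite set $O$ of *objects*, a disjoint finite set of *catalysts*, an initial multiset over $O$, *output objects* $o_1,\dots,o_k\in O$, and finitely many *rules* of the forms
$$u\to v\quad\text{(non-cooperative)},\qquad\qquad c\,u\to c\,v\quad\text{(catalytic)}.$$
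Here $u\in O$, $v$ is a finite multiset over $O$, and $c$ is a catalyst. Multisets are written as words, with $\varepsilon$ for the empty one. Each catalyst exists in exactly one copy. The system is *purely catalytic* if it has no non-cooperative rule.

### 2.2. Operational Semantics

A *configuration* is a finite multiset over $O$, the catalysts being left implicit. A *step* assigns rules to one or more occurrences of objects, so that:

- each occurrence of $u$ receives at most one rule, which is a rule for $u$;
- each catalyst is used at most once;
- no further occurrence can be given a rule without violating these conditions.

The chosen occurrences are *consumed*, and are simultaneously replaced by the multisets $v$ of their rules. A *halting run* is a finite sequence of steps from the initial configuration to a configuration where no object has a rule.

**Remark 2.1** (Maximality as a test). The third condition says two things. An object that has a non-cooperative rule is consumed in every step where it is present. And a catalyst is idle only if no unconsumed object has a rule with that catalyst.

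### 2.3. Generated sets

The *output* of a halting run is the vector of multiplicities of $o_1,\dots,o_k$ in its last configuration. The system *generates* the set of these outputs. In the systems we build, the output objects are the only objects without rules. Our results therefore also hold if one counts all remaining objects other than catalysts, or if output is sent to the environment.

A *register machine* has registers $1,\dots,d$, initially zero, and finitely many states, including $q_{\rm in}\ne q_{\rm fi}$. It has finitely many rules $(q,\mathit{op},q')$, where $\mathit{op}$ is $\mathrm{inc}(r)$, $\mathrm{dec}(r)$, $\mathrm{zero}(r)$ or $\mathrm{out}(j)$. The operation $\mathrm{dec}(r)$ blocks when register $r$ is zero, and $\mathrm{zero}(r)$ blocks when it is not. The output of a run from $q_{\rm in}$ to $q_{\rm fi}$ counts its operations $\mathrm{out}(j)$, for $j=1,\dots,k$.

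**Fact 2.2** (see [11]). *Every recursively enumerable $A\subseteq\mathbb N^k$ is the set of outputs of some register machine. It is also the set of initial values of the first $k$ registers from which some register machine can reach $q_{\rm fi}$.*

We always assume that $q_{\rm fi}$ has no outgoing rule and is reached only with all registers zero. This is achieved by clearing and testing the registers at the end.

## 3. The main theorem and a plan of its proof

**Theorem 3.1.** *Every recursively enumerable subset of $\mathbb N^k$ is generated*

1. *by a catalytic P system with one catalyst, and*
2. *by a purely catalytic P system with two catalysts.*

*Both systems are computable from a register machine for the set. For a fixed machine, they simulate a run of length $t$ in $O(t^2)$ steps.*

Neither number can be lowered, by the following known fact (cf. [8, 14]).

**Proposition 3.2.** *Systems with no catalyst, and purely catalytic systems with one catalyst, generate semilinear sets.*

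*Proof.* Read the rules as context-free productions whose terminals are the objects without rules. A halting run gives a derivation forest. Conversely, every finite derivation forest can be executed: level by level in the first case, and one node at a time in the second. Parikh's Theorem [12] concludes. ∎

Both parts of Theorem 3.1 go through an intermediate model called a Sender, as shown in Fig. 1.

```
                     Sec. 5.2    Sender with      Sec. 5.1
                  ------------>  emitters      ------------>  one catalyst
register machine
                     Sec. 6.4    Sender with    Sec. 6.1-6.3  two catalysts,
                  ------------>  a ferry       ------------>  purely catalytic
```

*Figure 1. The reductions behind Theorem 3.1.*

## 4. Senders and their compilation

### 4.1. Senders

A Sender works on a multiset of *tokens*. Fix a finite set $X$ of *readable* tokens, containing a *guard* $g$. Put $M=|X|+3$ and fix a bijection
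$$w:X\to\{M+1,\dots,2M-3\}\qquad\text{with } w(g)=2M-3 .$$
We call $w(x)$ the *weight* of $x$. Note that $M\geq4$, and that $g$ has the largest weight.

A *Sender* is a finite directed graph with an initial node and a final node, the latter without outgoing edges. Its edges are labelled by the instructions below. Each instruction comes with one or more words over $\{\alpha,\beta\}$, called its *rhythms*.

| instruction | meaning | rhythms |
|---|---|---|
| $!x$ | add one token or output object $x$ | $\alpha$ |
| $\mathrm{wait}(n)$, $n\ge0$ | do nothing | $\alpha^n$ |
| $?x$, $x\in X$ | remove one $x$; blocks if there is none | $\beta^{w(x)}$ |
| $Z$ | blocks if any token is present | $\beta$ |
| $\mathrm{ferry}$ | defined in Section 6 | $(\beta^M\alpha)^*\,\beta\,(\alpha\beta^M)^*$ |

A sequence of instructions stands for a path with fresh inner nodes. We require that reads, and the token $g$, occur only within sequences
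$$\mathrm{take}(x)\;=\;\;!g\,;\ ?x\,;\ ?g\qquad(x\ne g).$$
Hence *a guard is present whenever a read begins*. A *run* of a Sender is a path from the initial node to the final node on which no instruction blocks. Its output counts the $o_j$'s written. Unless stated otherwise, there are initially no tokens.

### 4.2. From instructions to rules

We compile a Sender into rules of two sorts, written $u\to_\alpha v$ and $u\to_\beta v$. Sections 5 and 6 interpret these sorts differently.

**Control rules.** Call $\alpha^4$ the *separator*. Replace each edge from $p$ to $p'$ by a fresh finite automaton without $\varepsilon$-transitions, which visits $p$ and $p'$ only at its ends. Its paths from $p$ to $p'$ spell exactly the words $\rho\,\alpha^4$, for $\rho$ a rhythm of the instruction. When the rhythm is unique, this automaton is a single path. Also add a path spelling $\alpha^4$ from a new start state to the initial node.

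The states of the resulting automaton are the *control objects*, except that the final node is identified with $\varepsilon$. A transition from $z$ to $z'$ with letter $\gamma$ gives the rule $z\to_\gamma z'$. The first transition of an edge $!x$ gives $z\to_\alpha z'x$ instead. The initial configuration consists of the start state and the initial tokens, if any.

**Chains.** Each $x\in X$ has a *reading chain* of $w(x)$ rules
$$x\to_\alpha x^{(1)}\to_\alpha\cdots\to_\alpha x^{(w(x)-1)}\to_\alpha\varepsilon .$$
The inner objects of chains are fresh, and are called *transit objects*.

**Trap rules.** Control objects and transit objects are *urgent*. Every urgent object $u$ has the rules $u\to_\alpha\#$ and $u\to_\beta\#$. We also add $\#\to_\alpha\#$.

The object $\#$ never disappears and has a rule, so a halting run uses no trap rule. Such a run has exactly one control object until the final node is reached, and it cannot halt earlier. It therefore *traces* a path $\iota_1\cdots\iota_m$ of the Sender from the initial to the final node. Its control rules *spell* a word
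$$\alpha^4\,\rho_1\,\alpha^4\,\rho_2\,\alpha^4\cdots\rho_m\,\alpha^4, \tag{$\star$}$$
where $\rho_t$ is a rhythm of $\iota_t$. From now on, "separator" refers to the $m+1$ displayed occurrences of $\alpha^4$. Only control rules produce output objects, so the run and the path have the same output. What remains to be shown, in each setting, is that the path is a run of the Sender.

## 5. Reducing register machines to systems with one catalyst

In this section all tokens are readable, and they include an *emitter* $e$ and a *fuel* token $f$. We consider Senders $S$ that do not use ferry, and whose edges into the final node are labelled $Z$.

The system $\Pi_1(S)$ has one catalyst $c$. It interprets $u\to_\alpha v$ as $cu\to cv$, and $u\to_\beta v$ as $u\to v$. It has one additional rule,
$$e\to e\,f .$$

To match this rule we give $S$ a *timed* semantics. An instruction with rhythm $\rho$ lasts $|\rho|+4$ steps. Whether it blocks is decided at the start of its first step, and it takes effect in that step. Moreover, in every step, each $e$ that is present at the start of the step and is not removed in it creates one $f$.

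### 5.1. Reading by proxy

**Lemma 5.1.** *From any initial multiset of tokens, the halting runs of $\Pi_1(S)$ and the timed runs of $S$ have the same outputs.*

*Proof.* Given a timed run, let the control object follow it, one letter per step. During the rhythm of $?x$, let $c$ execute the reading chain of one $x$. Apply $e\to ef$ to every other emitter in every step.

In these steps all urgent objects and all emitters are consumed. The catalyst is idle only during the rhythm of $Z$, when no token is present. So the steps are maximal. After the last instruction, which is $Z$, only output objects remain and the system halts.

Conversely, consider a halting run. Every urgent object has a non-cooperative trap rule. By Remark 2.1 it is consumed at once, and this must be by a rule other than a trap rule. So the control spells one letter of $(\star)$ in each step, and a chain for $x$, once started, occupies $c$ for $w(x)$ consecutive steps. Since the control uses $c$ at every letter $\alpha$, a chain started during $(\star)$ lies within one block of $\beta$'s. Likewise, every emitter that does not start its chain applies $e\to ef$.

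We show by induction along the traced path that each instruction is enabled and has its intended effect. This is clear for $!x$ and $\mathrm{wait}(n)$.

*Case $?x$.* A guard is present, so $c$ is not idle in the first step. It starts the chain of some token $x'$, and $w(x')\le w(x)$ because this chain fits in the block. Suppose $x'\neq x$. Then $w(x')<w(x)\le w(g)$, so the chain ends before the block does, and the guard is still present. Hence $c$ starts a second chain in the same block. Two chains need more than $2M>w(x)$ steps, a contradiction. So exactly one $x$ is removed, in the first step.

*Case $Z$.* No chain fits in a block of length one, so $c$ is idle. Hence no token other than $e$ is present. If an $e$ were present, it would have created an $f$ in the preceding step, which belongs to a separator. So there is no token at all. ∎

### 5.2. Trading zero tests for fuel

Fix a register machine with $d$ registers, and let
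$$X=\{g,e,f,h\}\cup\{x_{r,\sigma}\mid 0\le r\le d,\ \sigma\in\{0,1\}\}.$$
The tokens $x_{r,\sigma}$ represent register $r$, where $r=0$ is a reserve. We call $\sigma$ their *colour*. The tokens $h$ count the machine steps that remain. Let $L=13+w(e)+w(g)$ be the duration of $\mathrm{take}(e)$, and note that $L\ge23$. Define
$$\mathrm{move}_\sigma(r,r')\;=\;\mathrm{take}(x_{r,\sigma})\,;\ \underbrace{\mathrm{take}(f)\,;\dots;\mathrm{take}(f)}_{L\text{ times}}\,;\ !x_{r',1-\sigma}.$$

The Sender $S_1$ has three parts.

1. *Prologue.* The initial node $p_0$ carries the loop
$$\mathrm{wait}(0)\,;\ !e\,;\ !h\,;\ !x_{0,0}\,;\ \mathrm{wait}(L-23),$$
which lasts $4+5+5+5+(L-19)=L$ steps. A path $\mathrm{take}(e)$ leads from $p_0$ to a node $p_1$, which carries a loop $\mathrm{take}(e)$. An edge $\mathrm{wait}(0)$ leads from $p_1$ to $(q_{\rm in},0)$.

2. *Rounds.* For each machine rule $\delta=(q,\mathit{op},q')$ and each colour $\sigma$, a path leads from $(q,\sigma)$ to a node $(\delta,\sigma)$. It consists of $\mathrm{take}(h)$ followed by
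   - $\mathrm{move}_\sigma(0,r)$ if $\mathit{op}=\mathrm{inc}(r)$,
   - $\mathrm{move}_\sigma(r,0)$ if $\mathit{op}=\mathrm{dec}(r)$,
   - $!o_j$ if $\mathit{op}=\mathrm{out}(j)$,
   - nothing if $\mathit{op}=\mathrm{zero}(r)$.

   The node $(\delta,\sigma)$ carries a loop $\mathrm{move}_\sigma(r,r)$ for every $r\in\{0,\dots,d\}$ such that $\mathit{op}\ne\mathrm{zero}(r)$. An edge $\mathrm{wait}(0)$ leads from it to $(q',1-\sigma)$.

3. *Epilogue.* Each node $(q_{\rm fi},\sigma)$ carries a loop $\mathrm{take}(x_{0,\sigma})$, and has an edge $Z$ to the final node.

**Lemma 5.2.** *The timed runs of $S_1$ have the same outputs as the register machine.*

*Proof.* We first compute the fuel produced by a prologue that writes $n$ emitters and takes $n$ emitters. For $i=0,\dots,n-1$, one emitter is written in step $iL+5$, and one is removed in step $(n+i)L+6$. An emitter written in step $\tau$ and removed in step $\tau'$ creates $\tau'-\tau-1$ fuel tokens. Whatever the order of removal, the total is
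$$\sum_{i=0}^{n-1}\bigl((n+i)L+6\bigr)-\sum_{i=0}^{n-1}(iL+5)-n\;=\;Ln^2 .$$

Now consider a timed run whose first loop is executed $n$ times. The final $Z$ shows that every token is eventually removed. So the prologue takes all $n$ emitters, there are exactly $n$ rounds, and there are exactly $n^2$ moves.

Between moves, the number of tokens $x_{r,\sigma}$ of both colours together is $n$. A round of colour $\sigma$ removes such tokens only in colour $\sigma$, and writes them only in colour $1-\sigma$. It therefore contains at most $n$ moves. Since $n$ rounds contain $n^2$ moves, *every round moves each of the $n$ tokens exactly once*.

It follows that a round for $\mathrm{zero}(r)$ occurs only when no token represents register $r$, since it cannot move such a token. The other rounds change the represented values as their operations prescribe. So the rounds form a run of the machine from $q_{\rm in}$ to $q_{\rm fi}$, with the same output.

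Conversely, take a machine run of length $t\geq 1$ and choose $n=t$. Simulate each rule by a round that moves all $n$ tokens. After $i<t$ rules the registers sum to at most $i$, so the reserve is nonempty whenever an increment needs it. After $t$ rounds the tokens $h$ and $f$ are used up, and only the reserve remains. The epilogue removes it and passes $Z$. The duration is $O(t^2)$. ∎

Lemmas 5.1 and 5.2 prove part 1 of Theorem 3.1.

## 6. Reducing register machines to purely catalytic systems with two catalysts

Emitters are no longer available, since a step now rewrites at most two objects. Furthermore, urgent objects may be left waiting as long as both catalysts are busy, so the control no longer dictates the pace. On the other hand, there is a second emptiness test. We exploit it by shipping all register contents from one catalyst to the other and back.

Let $X=\{g,a_1,\dots,a_d\}$. We add tokens $b_r$ and $y_r$, for $1\le r\le d$, which are not readable. The new instruction is:

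> **ferry** blocks if a readable token is present. Otherwise it turns every $b_r$ into an $a_r$.

We consider Senders $S$ that do not use $Z$ and never write a $y_r$. The system $\Pi_2(S)$ has catalysts $c_\alpha$ and $c_\beta$, and interprets $u\to_\gamma v$ as $c_\gamma u\to c_\gamma v$. For each $r$ it has two additional *ferry chains*,
$$b_r\underbrace{\to_\alpha\cdots\to_\alpha}_{M\text{ rules}}\;\cdot\to_\beta y_r
\qquad\text{and}\qquad
y_r\to_\beta\cdot\;\underbrace{\to_\alpha\cdots\to_\alpha}_{M\text{ rules}}a_r .$$
Their inner objects are transit objects, so they are urgent and have trap rules.

**Lemma 6.1.** *Start from any multiset over $\{a_1,\dots,a_d\}$.*

1. *Every run of $S$ that ends without tokens is traced by a halting run of $\Pi_2(S)$.*
2. *Every halting run of $\Pi_2(S)$ traces a run of $S$.*

The proof occupies the next three subsections.

### 6.1. The intended schedule

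For part 1, let the control spell one letter per step. During separators, writes and waits, $c_\beta$ is idle. This is allowed because no $y_r$ and no transit object is present. During the rhythm of $?x$, the catalyst $c_\alpha$ executes the reading chain of one $x$.

For a ferry applied to $n$ tokens, use the rhythm $(\beta^M\alpha)^n\beta(\alpha\beta^M)^n$. In each step, the catalyst not used by the control works on the ferry chains. It turns one $b_r$ into $y_r$ during each factor $\beta^M\alpha$, and one $y_r$ into $a_r$ during each factor $\alpha\beta^M$. At the middle $\beta$ the only tokens are $y_r$'s, so $c_\alpha$ may be idle. See Fig. 2.

| letters spelled | $\beta^M$ | $\alpha$ | $\beta$ | $\alpha$ | $\beta^M$ |
|---|---|---|---|---|---|
| $c_\alpha$ | chain of $b_r$ | control | idle | control | chain of $y_r$, giving $a_r$ |
| $c_\beta$ | control | chain of $b_r$, giving $y_r$ | control | chain of $y_r$ | control |

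*Figure 2. Ferrying one token.*

All these steps are maximal, and at the end only output objects remain. This proves part 1. Note that a ferry applied to $n$ tokens takes $O(n+1)$ steps.

### 6.2. Cutting runs at tests

For part 2, fix a halting run. A step is *full* if it uses both catalysts, and is a *test* otherwise. The first step is a test, since the only $\beta$-rule applicable initially is a trap rule.

Urgent objects have trap rules for both catalysts. By Remark 2.1, a test leaves none of them unconsumed. So at most one urgent object is present when a test begins. In particular, a test that occurs while the control object exists applies a control rule, and there is no transit object just before or after it. We call it an *$\alpha$-test* or a *$\beta$-test* according to the letter spelled. Remark 2.1 also gives:

- at an $\alpha$-test, no $y_r$ is present;
- at a $\beta$-test, no readable token and no $b_r$ is present.

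A *segment* is a maximal nonempty sequence of consecutive full steps that begins while the control object exists. It follows an $\alpha$-test or a $\beta$-test, so it begins without transit objects. A segment is *closed* if the control object still exists at its end. It is then also followed by an $\alpha$-test or a $\beta$-test, so every chain started in it is completed in it.

For a word $u$ over $\{\alpha,\beta\}$, put
$$\nu(u)=|u|_\beta-M\,|u|_\alpha .$$

**Lemma 6.2** (Counting). *Let $u$ be the word spelled in a segment, and let $s$ be the number of its steps that apply no control rule.*

1. *If the segment is closed, then it contains exactly $|u|_\alpha+s$ ferry chains, and*
$$\nu(u)=W+(M-1)\,s, \tag{$\star\star$}$$
*where $W$ is the sum of the lengths of its reading chains.*
2. *If it is not closed, then $\nu(u)\ge-M$.*

*Proof.* Let $J_\alpha$ and $J_\beta$ count the chain rules of each sort applied in the segment. Every step applies one rule of each sort, and at most one of the two is a control rule. Hence $J_\alpha=|u|_\beta+s$ and $J_\beta=|u|_\alpha+s$, which gives
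$$\nu(u)=(J_\alpha-MJ_\beta)+(M-1)\,s .$$
A complete reading chain contributes its length to $J_\alpha-MJ_\beta$, and nothing to $J_\beta$. A complete ferry chain contributes $0$ to $J_\alpha-MJ_\beta$, and $1$ to $J_\beta$. This proves part 1.

A segment that is not closed either ends the run or is followed by a test. So at most one transit object exists at its end, and at most one chain is incomplete. That chain contributes at least $-M$. ∎

In particular, *no closed segment spells a word in $\alpha^*$*. For such a word $u$, equation $(\star\star)$ would force $u=\varepsilon$ and $s=0$, whereas the segment has $|u|+s\ge1$ steps.

We also need two upper bounds on $\nu$. If all blocks of $\beta$'s in $u$ have length at most $M$, then $|u|_\beta\le M(|u|_\alpha+1)$, so $\nu(u)\le M$. This covers all factors of all rhythms except those of reads. Since weights are below $2M$, every factor $u$ of any rhythm has $\nu(u)<2M$.

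**Lemma 6.3.** *In every separator, some letter is spelled by a test.*

*Proof.* Suppose not. Every test spells a letter as long as the control exists, so some separator is spelled entirely within one segment. Let $u$ be the word of this segment, and let $j\ge1$ be the number of whole separators in $u$.

Each whole separator contributes $-4M$ to $\nu(u)$. The rest of $u$ consists of at most $j+1$ factors of rhythms, and possibly of parts of separators, whose contribution is negative. Thus
$$\nu(u)<2M(j+1)-4Mj\le0 .$$
By $(\star\star)$, the segment is not closed. Then $u$ is a suffix of $(\star)$, so it ends with a whole separator and contains at most $j$ factors of rhythms. This gives $\nu(u)<2Mj-4Mj<-M$, contradicting Lemma 6.2(2). ∎

### 6.3. Every instruction is executed correctly

There is no segment between two tests of the same separator, since it would be closed and spell a word in $\alpha^*$. So the tests of a separator are consecutive steps, and they do not change the tokens.

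Define the *execution* of $\iota_t$ as the steps strictly between the last test of the preceding separator and the first test of the following one. These tests exist by Lemma 6.3, and they are $\alpha$-tests. So an execution begins and ends without transit objects and without $y_r$'s, and all its segments are closed. It spells a word $\alpha^i\rho_t\,\alpha^j$, whose $i+j$ outer letters are spelled in full steps.

We prove by induction on $t$ that $\iota_t$ is enabled when its execution begins, and that the execution has the intended effect on tokens.

*Case $!x$ or $\mathrm{wait}(n)$.* The word spelled is in $\alpha^*$, so the execution contains no segment. Only control rules are applied.

*Case $?x$.* By the induction hypothesis, a guard is present at the start.

We first show that the execution contains no test. Otherwise consider the first one, which must be a $\beta$-test. The steps of the execution before it, if there are any, form a closed segment whose word $u$ satisfies
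$$\nu(u)\le|u|_\beta<w(x)\le w(g).$$
By $(\star\star)$, this segment contains no reading chain for $g$. So the guard is still present at a $\beta$-test, which is impossible.

The execution is therefore a single closed segment, and $(\star\star)$ becomes
$$w(x)=W+(M-1)\,s+M\,(i+j).$$
The right-hand side is a sum of terms each equal to a weight, to $M-1$, or to $M$. Each term is at least $M-1$, and $0<w(x)<2(M-1)$, so there is exactly one term. Since $w(x)>M$, this term is a weight, and since $w$ is injective, it comes from a chain for $x$. Thus $s=i=j=0$, and Lemma 6.2(1) shows that there is no ferry chain. The execution removes one $x$, which was present at its start, and changes no other token.

*Case ferry.* All blocks of $\beta$'s in the word spelled have length at most $M$. So every segment of the execution has $W\le\nu(u)\le M$. All weights exceed $M$, hence *no readable token is consumed during the execution*.

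Next we show that the execution contains a $\beta$-test. Otherwise, the middle $\beta$ of the rhythm is spelled in a closed segment delimited by two $\alpha$-tests. The word $u$ of this segment consists of letters $\alpha$, whole blocks $\beta^M$, and the middle $\beta$. So $\nu(u)\equiv1\pmod M$. Together with $0\le\nu(u)\le M$, this gives $\nu(u)=1$. But the right-hand side of $(\star\star)$ is either $0$ or at least $M-1\ge3$, a contradiction.

At this $\beta$-test no readable token is present. As none has been consumed, none was present at the start, so the instruction was enabled. At the same test no $b_r$ is present, so every $b_r$ has entered its ferry chain. The execution creates no $b_r$, and it ends without $y_r$'s and transit objects. Hence every $b_r$ has become exactly one $a_r$, and no other token is present.

This completes the proof of Lemma 6.1. ∎

### 6.4. Simulating register machines

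Given a register machine, the Sender $S_2$ has the machine's states among its nodes, with $q_{\rm in}$ initial and $q_{\rm fi}$ final. For each machine rule $\delta=(q,\mathit{op},q')$, it has a node $\delta$ and the following paths.

1. A path from $q$ to $\delta$, labelled
   - $!b_r$ if $\mathit{op}=\mathrm{inc}(r)$,
   - $\mathrm{take}(a_r)$ if $\mathit{op}=\mathrm{dec}(r)$,
   - $!o_j$ if $\mathit{op}=\mathrm{out}(j)$,
   - $\mathrm{wait}(0)$ if $\mathit{op}=\mathrm{zero}(r)$.
2. A loop $\mathrm{take}(a_r)\,;\ !b_r$ at $\delta$, for every $r$ such that $\mathit{op}\ne\mathrm{zero}(r)$.
3. An edge ferry from $\delta$ to $q'$.

**Lemma 6.4.** *The runs of $S_2$ end without tokens, and have the same outputs as the register machine.*

*Proof.* Represent register values $n_1,\dots,n_d$ by the tokens $a_1^{n_1}\cdots a_d^{n_d}$. Starting at $q$ with these tokens, the Sender can pass the ferry of $\delta$ exactly when it has taken all the $a$-tokens.

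For $\mathrm{zero}(r)$, this is possible if and only if $n_r=0$. For $\mathrm{dec}(r)$, the path to $\delta$ requires $n_r>0$. For the other operations it is always possible. In each case the $b$-tokens written represent the updated register values, and the ferry turns them into $a$-tokens. So the passages from $q$ to $q'$ through $\delta$ correspond exactly to the applications of $\delta$. Finally, all registers are zero at $q_{\rm fi}$. ∎

Along a machine run of length $t$ the registers sum to at most $t$, so each machine rule is simulated in $O(t)$ steps. Lemmas 6.1 and 6.4 thus prove part 2 of Theorem 3.1.

## 7. Two consequences

### 7.1. Accepting systems

Let $i_1,\dots,i_k$ be distinguished *input objects*. A system *accepts* $(n_1,\dots,n_k)$ if it has a halting run once $i_1^{n_1}\cdots i_k^{n_k}$ is added to its initial configuration. The number of catalysts needed for acceptance turns out not to depend on $k$.

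**Theorem 7.1.** *Every recursively enumerable subset of $\mathbb N^k$ is accepted by a catalytic P system with one catalyst, and by a purely catalytic P system with two catalysts.*

*Proof.* For one catalyst, start from a machine that generates the set. In Section 5.2, add $i_1,\dots,i_k$ to $X$ and replace each $!o_j$ by $\mathrm{take}(i_j)$. Lemma 5.1 allows initial tokens, and the proof of Lemma 5.2 is unchanged. The final $Z$ now also checks that the output of the simulated run equals the input.

For two catalysts, start from a machine without output operations that recognises the set, as in the second statement of Fact 2.2. Put $i_j=a_j$, and apply Lemma 6.1 and the proof of Lemma 6.4. ∎

### 7.2. Reachability

The systems of Theorem 7.1 have no output objects, so their only halting configuration is $\varepsilon$. Applying the theorem to a $\Sigma^0_1$-complete set gives the following.

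**Corollary 7.2.** *There is a fixed catalytic P system with one catalyst for which it is $\Sigma^0_1$-complete, hence undecidable, whether a given configuration can reach $\varepsilon$. The same holds for a fixed purely catalytic P system with two catalysts.*

## 8. Conclusion

Computational completeness requires exactly one catalyst in catalytic P systems, and exactly two in purely catalytic ones. In both hierarchies, semilinear sets are followed immediately by all recursively enumerable sets. Both proofs let a catalyst read on behalf of a control object, and confirm each read through the tests implicit in maximal parallelism. Zero tests on registers then come from an exact quadratic budget in the first case, and from alternating emptiness tests on the two catalysts in the second.

We have not tried to optimise anything but the number of catalysts. Two questions remain:

1. Can a run of length $t$ of a two-register machine be simulated in $O(t)$ steps with these numbers of catalysts? Both of our simulations are quadratic.
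2. How few catalytic rules suffice for a universal system with one catalyst, or for a universal purely catalytic system with two?

## References

[1] A. Alhazov, R. Freund, and S. Ivanov. When catalytic P systems with one catalyst can be computationally complete. *Journal of Membrane Computing*, 3, 2021.

[2] A. Alhazov, R. Freund, S. Ivanov, and M. Oswald. Variants of derivation modes for which purely catalytic P systems are computationally complete. *Theoretical Computer Science*, 920, 2022.

[3] W. Czerwiński, S. Lasota, R. Lazić, J. Leroux, and F. Mazowiecki. The reachability problem for Petri nets is not elementary. *Journal of the ACM*, 68(1), 2021.

[4] W. Czerwiński and Ł. Orlikowski. Lower bounds for the reachability problem in fixed dimensional VASSes. In *Proc. LICS 2022*.

[5] R. Freund, L. Kari, M. Oswald, and P. Sosík. Computationally universal P systems without priorities: two catalysts are sufficient. *Theoretical Computer Science*, 330(2), 2005.

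[6] R. Freund and Gh. Păun. How to obtain computational completeness in P systems with one catalyst. In *Proc. MCU 2013*, EPTCS 128.

[7] R. Freund and P. Sosík. On the power of catalytic P systems with one catalyst. In *Proc. CMC 2015*, LNCS 9504.

[8] O. H. Ibarra, Z. Dang, and Ö. Eğecioğlu. Catalytic P systems, semilinear sets, and vector addition systems. *Theoretical Computer Science*, 312, 2004.

[9] O. H. Ibarra and H.-C. Yen. Deterministic catalytic systems are not universal. *Theoretical Computer Science*, 363(2), 2006.

[10] P. Jančar, P. Karandikar, and Ph. Schnoebelen. On reachability for unidirectional channel systems extended with regular tests. *Logical Methods in Computer Science*, 11(2:2), 2015. arXiv:1406.5067.

[11] M. L. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.

[12] R. J. Parikh. On context-free languages. *Journal of the ACM*, 13(4), 1966.

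[13] Gh. Păun. Computing with membranes. *Journal of Computer and System Sciences*, 61(1), 2000.

[14] Gh. Păun, G. Rozenberg, and A. Salomaa, editors. *The Oxford Handbook of Membrane Computing*. Oxford University Press, 2010.
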